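\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\infl}{inf}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\iso}{\cong}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Bredon homology of finite abelian groups]
{Representation-graded Bredon homology\\of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an explicit finite presentation of the representation-graded Bredon homology
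  ring of every finite abelian group, with constant mod-$p$ coefficients at every prime $p$.
  This extends the theorem of Hausmann and Schwede on elementary abelian 2-groups.
  The proof describes the ring in terms of the cohomology of all quotient groups.
  We also obtain a basis in every degree, minimal generators,
  a minimal presentation for elementary abelian groups at odd primes,
  and the integral Bredon homology groups of all complex representation spheres.\medskip\\
  2020 MSC: 55N91, 55P91, 20J06
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives generators and relations for the representation-graded Bredon homology
ring $H(G,\star)$ of an arbitrary finite abelian group $G$, with constant mod-$p$ coefficients.
This ring is the sum of the groups $H_m(G,V)=\tilde H_m^G(S^V;\underline\mF_p)$
over the representations $V$ with $V^G=0$.
Hausmann and Schwede \cite[Theorem 2.5]{HS} found its presentation
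when $p=2$ and $G$ is elementary abelian. We remove both hypotheses.
Only the Sylow $p$-subgroup matters, see Remark \ref{rk:sylow},
so we take $G$ to be a $p$-group.

We write characters additively. The set $G^\circ$ of nontrivial irreducible real representations
consists of a real line for every character of order 2,
and a complex line chosen from every pair $\pm\lambda$ of characters of larger order.
A {\em family} is a finite sequence $V=(\lambda_i)$ in $G^\circ$, which we identify
with its direct sum, and $V_\mC$ is its subfamily of complex lines. We set
\[ M(V)\ =\ \{b\in\mZ^{V_\mC}\ :\ p\cdot{\textstyle\sum} b_i\lambda_i=0\}\otimes\mF_p\ .\]
A {\em linear relation} is a vector $c\in\mZ^V$ with $\sum c_i\lambda_i=0$;
its restriction to $V_\mC$ defines an element $\bar c\in M(V)$.
The operator $\iota_i$ on the exterior algebra $\Lambda M(V)$ is contraction with the
$i$th coordinate if $\lambda_i$ is complex, and the identity if $\lambda_i$ is real.
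Our main result, which is part of Theorem \ref{thm:main}, reads as follows.\smallskip

{\bf Theorem.} {\em
  Let $G$ be a finite abelian $p$-group of rank $r$.
  The graded-commutative $\mF_p$-algebra $H(G,\star)$ is generated by
  the pre-Euler classes $a_\lambda$ and by classes $\tau_V(\omega)\in H_{\dim V-j}(G,V)$,
  for families $V$ and $\omega\in\Lambda^j M(V)$.
  The following is a complete set of relations.
  \begin{enumerate}[\em (a)]
  \item The class $\tau_V(\omega)$ is linear in $\omega$ and invariant under reindexing of $V$,
    and $\tau_\emptyset(1)=1$ and $\tau_V(\omega)\cdot\tau_W(\eta)=\tau_{V\sqcup W}(\omega\wedge\eta)$.
  \item For a linear relation $c$ of $V$, put
    $\rho_c(\omega)=\sum_{p\nmid c_i} a_{\lambda_i}\cdot\tau_{V-i}(\iota_i\omega)$. Then
    \begin{align*}
      \tau_V(\bar c\wedge\omega)\ &=\ \rho_c(\omega) &&\text{if $p=2$,}\\
      \tau_V(\bar c\wedge\omega)\ &=\ 0\ =\ \rho_c(\bar c\wedge\omega) &&\text{if $p$ is odd.}
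    \end{align*}
  \end{enumerate}
  It suffices to use families with at most $2r$ members.}\smallskip

The class $\tau_V(1)$ is the inverse Thom class $t_V$.
For an elementary abelian 2-group all $M(V)$ vanish,
and (b) becomes the relation $\sum_{c_i\text{ odd}}a_{\lambda_i}t_{V-i}=0$ of \cite{HS}.
A complex line $\lambda$ carries one more generator $\kappa_\lambda\in H_1(G,\lambda)$;
for instance, with $\sigma$ real and $\lambda$ complex,
\[ H(C_4,\star)\ =\ \mF_2[a_\sigma,t_\sigma,a_\lambda,t_\lambda,\kappa_\lambda]/
  (\kappa_\lambda^2,\ a_\sigma\kappa_\lambda,\ t_\sigma\kappa_\lambda+a_\sigma t_\lambda)\ .\]
The classes $a_\lambda,t_\lambda,\kappa_\lambda$ generate $H(G,\star)$
precisely when $G$ is cyclic or elementary abelian.
Every other group needs generators whose degree involves
$r$ different lines, see Example \ref{eg:new generators}.

Earlier calculations for abelian groups mostly concern those two classes of groups.
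For elementary abelian groups, Holler and Kriz \cite{HK2,HKp} describe $H(G,\star)$ as a subring of a
polynomial ring over the geometric fixed points and compute its Poincar{\'e} series.
Generation by $a_\lambda,t_\lambda,\kappa_\lambda$ is also proved by Balmer and Gallauer \cite{BG},
and Ghosh and Kumar \cite{GK} treat $C_p\times C_p$ in the $RO(G)$-grading.
Cyclic groups are studied in \cite{BD,DH,SY}, among other places.
G{\'o}mez and Miller \cite[Theorem B]{GM} recently proved that
such rings are finitely generated for all finite groups, without giving a presentation.
We know of no earlier presentation for an abelian $p$-group
that is neither cyclic nor elementary abelian.
The minimal presentation for elementary abelian groups of arbitrary rank at odd primes,
Corollary \ref{cor:elementary}, also appears to be new.

The proof in \cite{HS} uses that restriction to subgroups is surjective and that
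all pre-Euler classes are non-zero-divisors. Both facts already fail for $C_4$.
We keep the induction over kernels of characters from \cite[Proposition 2.1]{HS},
but only remove characters of maximal order. We control the induction by mapping to the cohomology of all
quotient groups, through the Brauer quotients that are central to \cite{BG}.
Theorem \ref{thm:tuples} shows that this map is injective and determines its image,
in the spirit of \cite{GKM}.
The bookkeeping is deletion and contraction, as used
for products of linear forms in \cite{Berget} and for torus quotients of spheres in \cite{HuSw}.
The relations of \cite{HS} are instances of the equations of Ardila and Boocher \cite{AB}
for the closure of a linear space in a product of projective lines.

Theorem \ref{thm:integral} computes the groups $\tilde H_*^G(S^V;\underline\mZ)$
for all complex representations of all finite abelian groups.
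We do not determine the relations in the integral ring, and we do not treat virtual representations.
We prove minimality of the relations only for elementary abelian groups.

\section{Representation-graded Bredon homology}

This section sets up the ring and its homomorphisms to group cohomology;
the constructions are standard.
Unless stated otherwise, $G$ is a finite abelian $p$-group, and coefficients are in $\mF_p$.
We write $G^*=\Hom(G,U(1))$. A {\em line} is a complex 1-dimensional representation or,
if $p=2$, a real 1-dimensional one. We denote a line by its character $\lambda$, which may be trivial.
A {\em representation} is a finite sum of lines, and $\dim$ is the real dimension.
So for odd $p$, representations are even-dimensional and oriented.
The Euler class of $V$ is $e(V)\in H^{\dim V}(G)$.

\begin{construction}[The ring $H(G,\star)$]
  Let $\lambda$ be a nontrivial line with kernel $K$.
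  According to whether $\lambda$ is real or complex,
  the reduced cellular chain complex $C(\lambda)$ of $S^\lambda$ is
  \[ \mF_p[G/K]\to\mF_p\qquad\text{or}\qquad \mF_p[G/K]\xra{1-z}\mF_p[G/K]\to\mF_p\ ,\]
  ending in degree 0; here $z$ is a generator of $G/K$.
  For a trivial line we set $C(\lambda)=\mF_p[\dim\lambda]$.
  The cellular complex $C(V)$ of $S^V$ is the tensor product of the complexes of its lines, and
  $H_m(G,V)=H_m(C(V)^G)$.
  Automorphisms of $V$ act trivially on this group: for $p=2$ by \cite[Proposition 1.2 (iii)]{HS},
  and for odd $p$ because the group of complex automorphisms is connected.
  The tensor product of cycles thus makes the groups $H_m(G,V)$, for $V$ in the free commutative monoid
  on $G^\circ$, into a ring $H(G,\star)$ that is graded-commutative with respect to $m$.
  The {\em pre-Euler class} $a_V\in H_0(G,V)$ is represented by the origin,
  and the {\em inverse Thom class} $t_V\in H_{\dim V}(G,V)$ by the fundamental cycle.
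\end{construction}

\begin{rk}\label{rk:sylow}
  Let $G=G_p\times G'$ be any finite abelian group, with Sylow $p$-subgroup $G_p$,
  and let $V$ be any real representation. Then $H_*(G,V)$ consists of the $G'$-invariants in $H_*(G_p,V)$.
  The group $G'$ acts on the complex lines of $V$ through a connected torus, and on the real lines by signs.
  Hence the multiplicative restriction map $H_*(G,V)\to H_*(G_p,V)$ is bijective
  if $p=2$ or $V$ is orientable, and its source is zero otherwise.
\end{rk}

\begin{construction}[The homomorphisms $\psi_B$]
  Let $B$ be a subgroup of $G$. The sums over the non-singleton $B$-orbits of cells
  span the subcomplex of $C(V)^B$ of transfers from proper subgroups.
  This subcomplex is complementary to $C(V^B)$.
  Projection to the $B$-fixed cells is therefore a chain map $C(V)^B\to C(V^B)$, the {\em Brauer quotient}.
  It is equivariant, multiplicative, and transitive in $B$.

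  In the derived category of $\mF_p[G/B]$, the complex $C(V^B)$ is isomorphic to $\mF_p[\dim V^B]$.
  So the Brauer quotient of an invariant $m$-cycle is a morphism $\mF_p[m]\to\mF_p[\dim V^B]$ in that category.
  This defines multiplicative maps
  \[ \psi_B\ :\ H_m(G,V)\ \to\ H^{\dim V^B-m}(G/B)\ .\]
  If the line $\lambda$ is trivial on $B$, then $\psi_B(a_\lambda)=e(\lambda)$ and $\psi_B(t_\lambda)=1$.
  Otherwise $\psi_B(a_\lambda)=1$ and $\psi_B(t_\lambda)=0$.
\end{construction}

For a subgroup $D$ of order $p$, the multiplication $\mu:D\times G\to G$ induces
a ring homomorphism $\mu^*:H^*(G)\to H^*(D)\otimes H^*(G)$.
We refer to the degree in the first tensor factor as the {\em $D$-degree},
and we write $\equiv_n$ for congruence modulo terms of $D$-degree less than $n$.
For a line we have $\mu^*e(\lambda)=e(\lambda|_D)\otimes1+1\otimes e(\lambda)$,
and for $f\in H^*(G/D)$ we have $\mu^*(\infl f)=1\otimes\infl f$.
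The next statement is a form of the localization theorem.

\begin{prop}\label{prop:localization}
  Let $D\leq G$ have order $p$, and write $V=V^D\oplus W$ and $n=\dim W$. Every $x\in H_m(G,V)$ satisfies
  \[ \mu^*\psi_1(x)\ \equiv_n\ e(W|_D)\otimes\infl\psi_D(x)\ .\]
\end{prop}
\begin{proof}
  Let $N$ be the sum of the elements of $D$ and set $Y=N\cdot C(V)$, so that $C(V)^D=C(V^D)\oplus Y$.
  We decompose a representing cycle accordingly as $a_W x_0+x'$.
  Then $\psi_1(a_W x_0)=e(W)\cdot\infl\psi_D(x)$, and its image under $\mu^*$ is congruent to the right hand side.
  It remains to show that $\mu^*\psi_1(x')\equiv_n0$.

  Set $d=\dim V$. The class $\psi_1(x')$ is the composite of $x':\mF_p[m]\to Y$ and
  $\phi:Y\to C(V)\simeq\mF_p[d]$ in the derived category of $\mF_p[G]$.
  Since $D$ acts trivially on $Y$, the pullbacks of $Y$ and $x'$ along $\mu$ agree with their
  pullbacks along the projection to $G$. By the K{\"u}nneth theorem,
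  $\mu^*\phi=\sum_l y_l\otimes\phi_l$ with $y_l\in H^l(D)$ and $\phi_l:Y\to\mF_p[d-l]$.
  Thus $\mu^*\psi_1(x')=\sum_l y_l\otimes\phi_l x'$.
  Now $Y=C(V^D)\otimes N\cdot C(W)$, and $N\cdot C(W)$ is concentrated in positive degrees.
  So the homology of $Y$ vanishes in degrees at most $d-n$, and therefore $\phi_l=0$ for $l\geq n$.
\end{proof}

\section{Bredon homology and the cohomology of quotient groups}

We now show that the maps $\psi_B$ are jointly injective,
and that Proposition \ref{prop:localization} is the only constraint on their values.

\begin{defn}
  We let $\Ac_m(G,V)$ be the space of tuples $(f_B)_{B\leq G}$ of classes $f_B\in H^{\dim V^B-m}(G/B)$
  with the following property. Whenever $B<B'$ has index $p$,
  \begin{equation}\label{eq:compatible}
    \mu^*f_B\ \equiv_n\ e\big((V^B/V^{B'})|_D\big)\otimes\infl f_{B'}\ ,
  \end{equation}
  where $D=B'/B\leq G/B$ and $n=\dim V^B-\dim V^{B'}$.
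\end{defn}

Proposition \ref{prop:localization}, applied to the groups $G/B$, shows that
$\Psi=(\psi_B)_B$ maps $H_m(G,V)$ to $\Ac_m(G,V)$.

\begin{theorem}\label{thm:tuples}
  Let $V$ be a representation of a finite abelian $p$-group $G$.
  \begin{enumerate}[\em (i)]
  \item The map $\Psi:H_m(G,V)\to\Ac_m(G,V)$ is an isomorphism.
  \item Suppose that $V=W\oplus\lambda$, where $\lambda$ is a nontrivial line
    of maximal order among the lines of $V$, with kernel $K$. Then
    \[ \dim H_m(G,V)\ =\ \dim H_m(G,W)+{\sum}_{l=1}^{\dim\lambda}\dim H_{m-l}(K,W)\ .\]
  \end{enumerate}
\end{theorem}
\begin{proof}
  We use induction on $\dim V$, for all groups at once.\smallskip

  {\em Reduction to faithful representations.} Let $N$ be the kernel of $V$.
  If $B<B'\leq BN$ with $[B':B]=p$, then \eqref{eq:compatible} has $n=0$ and implies $f_B=\infl f_{B'}$.
  So $f_B$ is inflated from $f_{BN}$, and the forgetful map $\Ac_m(G,V)\to\Ac_m(G/N,V)$ is injective.
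  Its composite with $\Psi$ is the map $\Psi$ for $G/N$.
  As $H_m(G,V)=H_m(G/N,V)$, we may assume that $N=1$. This also settles the case of trivial $V$.

  Now we write $V=W\oplus\lambda$ as in (ii).
  The lines of $V$ generate $G^*$, so the order of $\lambda$ is the exponent of $G$.
  Hence $G=K\times Z$ for a cyclic group $Z$ on which $\lambda$ is faithful.
  The ring $H^*(Z)$ is free over $\mF_p[e(\lambda)]$, with basis $1$ if $\lambda$ is real,
  and with a basis $1,y$ in degrees $0,1$ if $\lambda$ is complex.
  In particular, $e(\lambda)$ is a non-zero-divisor in $H^*(G/B)=H^*(K/B)\otimes H^*(Z)$ for all $B\leq K$.
  So every $\psi_B(a_\lambda)$ is a non-zero-divisor.
  Since $\Psi$ is injective on $H_*(G,W)$, the map $\Psi(a_\lambda\cdot-)$ is injective on $H_*(G,W)$ as well.
  With $\bar C=C(\lambda)/\mF_p$, we obtain a short exact sequence
  \begin{equation}\label{eq:ses}
    0\to H_m(G,W)\xra{\ a_\lambda\ }H_m(G,V)\to H_m\big((C(W)\otimes\bar C)^G\big)\to0\ .
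  \end{equation}

  {\em Injectivity of $\Psi$, and part (ii).}
  For a bounded complex $Y$ of $\mF_p[G/K]$-modules, the Brauer quotients of $C(W)$ give a natural map to hypercohomology
  \[ \Phi_Y\ :\ H_*\big((C(W)\otimes Y)^G\big)\ \to\ {\prod}_{B\leq K}\ \mathbb H^{-*}(G/B;C(W^B)\otimes Y)\ .\]
  For $Y=\mF_p[G/K]$, Shapiro's lemma identifies this with the map $\Psi$ for $(K,W)$, which is injective.
  If $\lambda$ is real, then $\bar C$ is a shift of this module.
  If $\lambda$ is complex, then $\bar C$ is an extension of two shifts of it,
  with connecting homomorphism induced by $1-z$.
  The element $z$ acts trivially on the groups $H^*(K/B)$, because $G$ is abelian.
  So the connecting homomorphism vanishes on the target of $\Phi$, and by injectivity also on the source.
  In both cases we conclude that $\Phi_{\bar C}$ is injective, and that \eqref{eq:ses} yields (ii).

  The components of $\Phi_{C(\lambda)}$ are the maps $\psi_B$ for $B\leq K$.
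  So a class $x\in H_m(G,V)$ with $\Psi(x)=0$ maps to zero in the last group of \eqref{eq:ses}.
  Then $x$ is a multiple of $a_\lambda$, and we saw that $\Psi$ is injective on such multiples.\smallskip

  {\em Surjectivity of $\Psi$.} By (ii) and induction, it suffices to construct an exact sequence
  \[ \Ac_m(G,W)\xra{\ \cdot\Psi(a_\lambda)\ }\Ac_m(G,V)\to{\bigoplus}_{l=1}^{\dim\lambda}\Ac_{m-l}(K,W)\ .\]
  Let $(f_B)\in\Ac_m(G,V)$. For $B\leq K$ we reduce $f_B$ modulo $e(\lambda)$
  and take its coefficients in $H^*(K/B)$ with respect to the basis $1$ or $1,y$.
  For $B<B'\leq K$, the maps $\mu^*$ and $\infl$ are $H^*(Z)$-linear, and $V^B/V^{B'}=W^B/W^{B'}$.
  So the coefficients satisfy \eqref{eq:compatible} for $(K,W)$. This defines the second map.

  Suppose that $(f_B)$ lies in its kernel. We define $g_B$ by $f_B=e(\lambda)g_B$ for $B\leq K$,
  and by $g_B=f_B$ otherwise, and check \eqref{eq:compatible} for $(g_B)$ and $W$.
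  If $B\not\leq K$, the condition is the same as for $(f_B)$.
  If $B'\leq K$, we cancel the non-zero-divisor $1\otimes e(\lambda)$, which has $D$-degree 0.
  If $B\leq K$ and $B'\not\leq K$, we put $n=\dim W^B-\dim W^{B'}$. The condition for $(f_B)$ reads
  \begin{multline*}
    \big(e(\lambda|_D)\otimes1+1\otimes e(\lambda)\big)\cdot\mu^*g_B\\
    \equiv_{n+\dim\lambda}\ e(\lambda|_D)\,e\big((W^B/W^{B'})|_D\big)\otimes\infl g_{B'}\ .
  \end{multline*}
  As $e(\lambda|_D)$ is a non-zero-divisor in $H^*(D)$, comparing the terms of highest $D$-degree
  gives the condition for $(g_B)$.
\end{proof}

\begin{rk}
  For elementary abelian groups all inflations are injective, so \eqref{eq:compatible}
  determines every $f_B$ from $f_1$. Then $\psi_1$ alone is injective,
  which for $p=2$ recovers the domain property \cite[Theorem 2.2]{HS}.
  In general the other components are needed: for $G=C_{p^2}$
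  and a complex line $\lambda$ of order $p$, the nonzero class $a_\lambda$ has $\psi_1(a_\lambda)=0$.
\end{rk}

\section{Bredon homology for abelian $p$-groups}

In this section we construct the classes $\tau_V(\omega)$ and prove the main theorem.
For a family $V=(\lambda_i)$ we write $i\in V$ for its indices, and we abbreviate
$a_i=a_{\lambda_i}$, $t_i=t_{\lambda_i}$ and $e_i=e(\lambda_i)$.
We let $\td V\leq G^*$ be the subgroup generated by $V$; it is the character group of $G_V=G/\ker V$.

\begin{defn}
  A sequence $I$ of characters is {\em irredundant} if no member lies in the subgroup generated by the others.
\end{defn}

Equivalently, $I$ is a basis of $\td I/p\td I$.
So an irredundant sequence has at most $r=\operatorname{rank}(G)$ members.

We record some properties of the spaces $M(V)$ from the introduction.
The lattice $L(V)=\{b\in\mZ^{V_\mC}: p\sum b_i\lambda_i=0\}$ has finite index,
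so $M(V)=L(V)\otimes\mF_p$ has dimension $|V_\mC|$.
For a subfamily $W\subseteq V$, the lattice $L(W)$ is a direct summand of $L(V)$, so $M(W)\subseteq M(V)$.
If $c$ is a linear relation and $p\nmid c_i$, then $\td{V-i}=\td V$,
and $\iota_i$ takes values in $\Lambda M(V-i)$.
Indeed, for complex $\lambda_i$ the $i$th coordinate is nonzero on $\bar c$,
so its kernel is the hyperplane $M(V-i)$; and for real $\lambda_i$ we have $M(V-i)=M(V)$.
This makes sense of the expression $\rho_c(\omega)$.

\begin{construction}[Wick products]
  For $b\in L(V)$, the character $\sum b_i\lambda_i$ takes values in the $p$th roots of unity.
  This defines a linear map $\chi:M(V)\to H^1(G_V)$, which we extend to
  \[ w\ :\ \Lambda^jM(V)\ \to\ H^j(G_V)\ .\]
  For odd $p$ we set $w(b^1\wedge\dots\wedge b^j)=\chi(b^1)\cdots\chi(b^j)$.
  For $p=2$ we put $(b,b')=\sum_{i\in V_\mC}b_ib'_ie_i$, and we use Wick's formula
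  \[ w(b^1\wedge\dots\wedge b^j)\ =\ \sum_\pi\ \prod_{\{u,v\}\in\pi}(b^u,b^v)\prod_{u\text{ unmatched}}\chi(b^u)\ ,\]
  where $\pi$ runs over the partial matchings of $\{1,\dots,j\}$.
  This expression is multilinear and symmetric, and it vanishes if $b^1=b^2=b$.
  To see the latter, note that $(b,b)=\sum b_ie_i$ is the first Chern class of the character $\sum b_i\lambda_i$,
  and so equals $\chi(b)^2$. Hence the terms that match 1 with 2 cancel the terms that leave both unmatched.
  Exchanging 1 and 2 cancels the other terms in pairs.
  Sorting the matchings by the partner of 1 gives
  \begin{equation}\label{eq:recursion}
    w(b\wedge\omega)\ =\ \chi(b)\,w(\omega)+{\sum}_{i\in V_\mC}b_ie_i\,w(\iota_i\omega)\qquad\text{for $p=2$.}
  \end{equation}
  At every prime, $w$ is compatible with passage to subfamilies and with reindexing.
  Moreover, $w(\omega\wedge\eta)=w(\omega)w(\eta)$ if $\omega$ and $\eta$ come from disjoint subfamilies.
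\end{construction}

\begin{prop}\label{prop:wick}
  Let $V$ be a family.
  \begin{enumerate}[\em (i)]
  \item If $D\leq G_V$ has order $p$ and $n=\dim V-\dim V^D$, then $\mu^*w(\omega)\equiv_n0$ for all $\omega$.
  \item If $V$ is irredundant, then multiplication is an isomorphism
    \[ \mF_p[e_i:i\in V]\otimes\Lambda M(V)\ \to\ H^*(G_V)\ ,\qquad f\otimes\omega\mapsto f\cdot w(\omega)\ .\]
    In particular, the classes $e_i$ form a regular sequence in any order.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) Since $G_V$ acts faithfully, $n>0$. If $p$ is odd, then $n\geq2$.
  Products of two classes in $H^1(D)$ vanish, so $\mu^*w(\omega)$ has $D$-degree at most 1.

  For $p=2$, let $y$ generate $H^1(D)$, let $J$ be the set of $i\in V_\mC$ with $\lambda_i|_D\neq0$,
  and set $\Theta=\prod_{i\in J}(1+y\iota_i)$.
  The rules $\iota_i(b\wedge\omega)=b_i\omega+b\wedge\iota_i\omega$ and $\iota_i^2=0$ give
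  \[ \Theta(b\wedge\omega)\ =\ b\wedge\Theta\omega+{\sum}_{i\in J}b_i(y+y^2\iota_i)\Theta\omega\ .\]
  We have $\mu^*\chi(b)=\chi(b)+y\sum_{i\in J}b_i$. For $i\in V_\mC$, the class $\mu^*e_i$ is $e_i+y^2$ if $i\in J$,
  and $e_i$ otherwise. So \eqref{eq:recursion} and induction on the degree of $\omega$ show that
  $\mu^*w(\omega)=w(\Theta\omega)$, with $w$ extended $y$-linearly.
  This class has $D$-degree at most $|J|$. Finally $|J|<n$, because $2|J|\leq n$ and $n>0$.

  (ii) The ring $H^*(G_V)$ is generated by $H^1(G_V)$ and the first Chern classes of characters.
  The Chern classes are polynomials in the $e_i$, and $H^1(G_V)$ is spanned by the classes $\chi(b)$
  and the $e_i$ of the real lines.
  The image of our map contains 1 and is closed under multiplication by all these classes,
  where for $p=2$ we use \eqref{eq:recursion}. So the map is surjective.
  Since $G_V$ has rank $|V|$, both sides have Poincar{\'e} series $(1-x)^{-|V|}$.
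\end{proof}

\begin{construction}[The classes $\tau_V(\omega)$]
  For $\omega\in\Lambda^jM(V)$ we consider the tuple with $f_B=\infl w(\omega)$ for $B\leq\ker V$,
  and $f_B=0$ otherwise. Condition \eqref{eq:compatible} is clear unless $B\leq\ker V$ and $B'\not\leq\ker V$.
  In that case $B'/B$ embeds into $G_V$, and the condition follows from Proposition \ref{prop:wick} (i).
  By Theorem \ref{thm:tuples} there is a unique class
  \[ \tau_V(\omega)\ \in\ H_{\dim V-j}(G,V) \]
  whose image under $\Psi$ is this tuple. Comparing images under $\Psi$ shows that $\tau_V(1)=t_V$.
\end{construction}

\begin{prop}\label{prop:relations}
  The classes $a_\lambda$ and $\tau_V(\omega)$ satisfy the relations {\em (a)} and {\em (b)} of the introduction.
\end{prop}
\begin{proof}
  We check the relations after applying $\psi_B$. Then (a) follows from the properties of $w$.
  In (b), every family $V-i$ that occurs has the same kernel as $V$.
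  So all terms map to zero unless $B\leq\ker V$, and it remains to compute in $H^*(G_V)$.
  For $p=2$, the equation $\sum c_i\lambda_i=0$ says that $\chi(\bar c)$ is the sum of the classes $c_ie_i$
  over the real lines. So \eqref{eq:recursion} becomes
  $w(\bar c\wedge\omega)=\sum_{i\in V}c_ie_i\,w(\iota_i\omega)$, as required.
  For odd $p$ we have $\chi(\bar c)=0$, which gives the first relation.
  It also gives $w(\iota_i(\bar c\wedge\omega))=c_i\,w(\omega)$,
  so the second relation follows from $\sum c_ie_i=0$.
\end{proof}

\begin{construction}[The deletion-contraction tree]\label{con:tree}
  To a finite sequence $V$ of lines we attach a binary tree whose nodes are partitions $(I,U,R)$ of its index set.
  The root is $(\emptyset,\emptyset,V)$. A node is a {\em leaf} if $\td R\leq\td I$.
  Otherwise its {\em pivot} is the first $i\in R$ for which the order of $\lambda_i$ in $G^*/\td I$ is largest.
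  The left successor arises by moving the pivot to $U$, and the right successor by moving it to $I$.

  A nonzero element of maximal order in a finite abelian $p$-group is not divisible by $p$.
  Applying this to the members of $I$, in the order in which they were chosen, gives the following.
  \begin{enumerate}
  \item[$(\ast)$] If $(I,U,R)$ is a node and $\td I\leq\Gamma\leq\td{I\cup R}$,
    then $I$ is linearly independent in $\Gamma/p\Gamma$.
  \end{enumerate}
  In particular, $I$ is irredundant.
  A subset $F$ of $V$ determines a leaf $s(F)$, reached by going right exactly when the pivot lies in $F$.
  This leaf satisfies $I\subseteq F\subseteq I\cup R$, and so $I=F$ if $F$ is irredundant.
  Hence the leaves correspond bijectively to the irredundant subsets of $V$.
\end{construction}

\begin{theorem}\label{thm:main}
  Let $G$ be a finite abelian $p$-group of rank $r$.
  \begin{enumerate}[\em (i)]
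  \item For every family $V$, the maps $\omega\mapsto a_Ut_R\,\tau_I(\omega)$ define an isomorphism
    \[ {\bigoplus}_{\text{leaves }(I,U,R)}\ \Lambda M(I)\ \iso\ H_*(G,V)\ .\]
    So the Poincar{\'e} series of $H_*(G,V)$ is $\sum x^{\dim R+|I|}(1+x)^{|I_\mC|}$, summed over the leaves.
  \item Let $2r\leq N\leq\infty$. The classes $a_\lambda$ and $\tau_V(\omega)$ and the relations
    {\em (a)} and {\em (b)}, restricted to families with at most $N$ members,
    form a presentation of the graded-commutative $\mF_p$-algebra $H(G,\star)$.
  \item Let $V$ be a family with at least two members. If $V$ is irredundant, the space of indecomposables
    of $H(G,\star)$ in degree $V$ is
    \[ \Lambda M(V)\ \big/\ {\sum}_{V=V'\sqcup V''}\ \Lambda M(V')\wedge\Lambda M(V'')\ ,\]
    where $V'$ and $V''$ are nonempty. Otherwise it is zero.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) To a node $(I,U,R)$ we assign the total dimension $h$ of $H_*(\ker I,R)$.
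  The character group of $\ker I$ is $G^*/\td I$. So $h=1$ at a leaf, and Theorem \ref{thm:tuples} (ii) gives
  $h=h_{\text{left}}+\dim\lambda_i\cdot h_{\text{right}}$ at a node with pivot $i$.
  Hence $H_*(G,V)$ has dimension $\sum_{\text{leaves}}2^{|I_\mC|}$, and it suffices to prove injectivity.

  Suppose that $\sum_s a_{U_s}t_{R_s}\tau_{I_s}(\omega_s)=0$, where $s$ runs over the leaves and not all $\omega_s$ vanish.
  We choose $\Gamma$ minimal among the groups $\td{I_s}$ with $\omega_s\neq0$, and let $B$ be its annihilator in $G$.
  We call a leaf {\em relevant} if $\td{I_s}=\Gamma$.
  For a set $F$ of indices, $e_F$ denotes the product of the $e_i$ with $i\in F$ and $\lambda_i\in\Gamma$.
  The map $\psi_B$ kills $\tau_{I_s}(\omega_s)$ unless $\td{I_s}\leq\Gamma$, so we obtain
  \[ {\sum}_{s\text{ relevant}}\ e_{U_s}\cdot w(\omega_s)\ =\ 0\qquad\text{in $H^*(G/B)$.} \]
  This contradicts the following claim, taken at the root.
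  Let $(I,U,R)$ be a node that has a relevant leaf below it, possibly itself. Then the map
  \[ {\bigoplus}_s\ \Lambda M(I_s)\ \to\ H^*(G/B)/(e_i:i\in I)\ ,\qquad
    (\omega_s)\mapsto{\sum}_s\ e_{U_s-U}\cdot w(\omega_s) \]
  is injective, where $s$ runs over the relevant leaves below the node.

  We prove the claim by induction, starting from the leaves, where it is Proposition \ref{prop:wick} (ii).
  Consider a node with pivot $u$. If $\lambda_u\notin\Gamma$, then all relevant leaves lie on the left,
  and the map is that of the left successor. Suppose that $\lambda_u\in\Gamma$, and let $(\omega_s)$ be in the kernel.
  The leaves on the left contribute multiples of $e_u$.
  Reducing modulo $e_u$ and using the claim for the right successor shows that $\omega_s=0$ for all leaves on the right.
  By $(\ast)$ for the right successor, $I+u$ extends to an irredundant family generating $\Gamma$.
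  So $e_u$ is a non-zero-divisor modulo $(e_i:i\in I)$, by Proposition \ref{prop:wick} (ii).
  We cancel $e_u$ and conclude by the claim for the left successor.\smallskip

  (ii) Let $P$ be the algebra with the given presentation, and $P(V)$ its part in degree $V$,
  for a family $V$ of any length. In $P$ we write $t_R$ for the product of the generators $t_i=\tau_{\lambda_i}(1)$ over $i\in R$.
  Proposition \ref{prop:relations} provides a homomorphism $P\to H(G,\star)$.
  By (i), it suffices to show that $P(V)$ is spanned by the {\em standard elements}
  $a_Ut_R\,\tau_I(\omega)$ attached to the leaves.\smallskip

  {\em Step 1. If $I\subseteq V$ is irredundant and $\td I=\td V$, then}
  \begin{equation}\label{eq:reduce}
    P(V)\ =\ t_{V-I}\,\tau_I(\Lambda M(I))+{\sum}_{i\in V}\ a_i\,P(V-i)\ .
  \end{equation}
  We work modulo the ideal generated by the classes $a_\lambda$.
  The space $M(V)$ is spanned by $M(I)$ and the elements $\bar c$ for linear relations $c$.
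  Indeed, given $b\in L(V)$, we choose $b'\in\mZ^I$ with $\sum b'_i\lambda_i=\sum b_i\lambda_i$.
  Then $c=b-b'$ is a linear relation, and $b-\bar c\in M(I)$.
  If $|V|\leq N$, then (b) gives $\tau_V(\bar c\wedge\omega)\equiv0$. So by (a),
  $\tau_V(\Lambda M(V))\equiv t_{V-I}\,\tau_I(\Lambda M(I))$.

  For general $V$, the space $P(V)$ is spanned by products of $\tau$-generators.
  By the case just treated, each factor is congruent to a product of $t$-classes and one class $\tau_J(\omega)$ with $J$ irredundant.
  Two irredundant families have at most $2r$ members together.
  So the product of two elements of this form is congruent to one of this form.
  Hence $P(V)$ is spanned by elements $t_{V-J}\,\tau_J(\omega)$ with $J\subseteq V$ irredundant.
  Applying the first case to $I\subseteq I\cup J$ proves \eqref{eq:reduce}.\smallskip

  {\em Step 2. The sum in \eqref{eq:reduce} may be restricted to $i\in I$.}
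  By induction on $|V-I|$, it suffices to show for $u\in V-I$ and $\omega\in\Lambda M(I)$ that
  \[ a_u\,\tau_I(\omega)\ \in\ t_u\,\tau_I(\Lambda M(I))+{\sum}_{i\in I}\ a_i\,P(I+u-i)\ .\]
  We choose a linear relation $c$ of $I+u$ with $c_u=1$.
  The relation $\rho_c(\bar c\wedge\omega)=0$ holds in $P$ at every prime;
  for $p=2$ it is (b) applied to $\bar c\wedge\omega$.
  If $\lambda_u$ is complex, then $\iota_u(\bar c\wedge\omega)=\omega$, so this relation is what we need.
  If $\lambda_u$ is real, then $M(I+u)=M(I)$, and we use
  $\rho_c(\omega)=\tau_{I+u}(\bar c\wedge\omega)=t_u\,\tau_I(\bar c\wedge\omega)$.\smallskip

  {\em Step 3. For every leaf $(I,U,R)$, the space $a_UP(I\cup R)$ lies in the span of the standard elements.}
  We use induction on the leaves, from left to right.
  By Step 2, the space is spanned by standard elements and by the spaces $a_{V-F}P(F)$,
  where $F=(I\cup R)-i$ for some $i\in I$.
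  The path to $s(F)=(I',U',R')$ follows the path to our leaf until the pivot is $i$, and there it turns left.
  Since $F\subseteq I'\cup R'$, we have $a_{V-F}P(F)\subseteq a_{U'}P(I'\cup R')$, and induction applies.
  The rightmost leaf has $U=\emptyset$, so this proves (ii).\smallskip

  (iii) If $V$ is not irredundant, all standard elements are decomposable.
  If $V$ is irredundant, then $R=\emptyset$ at every leaf, and the same holds for the subfamilies of $V$.
  So (i) identifies the quotient of $H_*(G,V)$ by the multiples of pre-Euler classes with $\Lambda M(V)$.
  By (a), the products map onto the displayed subspace.
\end{proof}

For a complex line $\lambda$ we put $\kappa_\lambda=\tau_\lambda(b)$, where $b$ is the class of the positive generator of $L(\lambda)$.
By part (iii), the classes $a_\lambda,t_\lambda,\kappa_\lambda$ generate $H(G,\star)$ when $G$ is cyclic.
They also do so when $G$ is elementary abelian, because then $M(V)=\mF_p^{V_\mC}$.

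\begin{eg}[New generators]\label{eg:new generators}
  Suppose that $G$ has rank $r\geq2$ and is not elementary abelian.
  We choose a subgroup of $G^*$ that is the direct sum of cyclic groups generated by a character $\lambda$ of order $p^2$
  and by characters $\nu_2,\dots,\nu_r$ of order $p$.
  We may assume that the members of $V=(\lambda,\lambda+\nu_2,\dots,\lambda+\nu_r)$ belong to $G^\circ$.
  This family is irredundant.
  The differences of unit vectors lie in $L(V)$, while the unit vectors do not.
  So the $p$-fold multiples of the unit vectors all represent one nonzero element of $M(V)$.
  This element lies in $M(V')$ for every nonempty subfamily $V'$.
  By Theorem \ref{thm:main} (iii), the line $\tau_V(\Lambda^rM(V))$ in $H_r(G,V)$ is therefore indecomposable.
\end{eg}

Now let $G$ be elementary abelian and $p$ odd. We write
\[ F\ =\ \mF_p[a_\lambda,t_\lambda:\lambda\in G^\circ]\otimes\Lambda(\kappa_\lambda:\lambda\in G^\circ)\ .\]
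For each minimal linearly dependent subset $T$ of $G^\circ$, we fix an element $\lambda_T\in T$ and a nontrivial equation
$\sum_{\lambda\in T}c_\lambda\lambda=0$ over $\mF_p$.
We let $\delta_T$ and $\beta$ be the odd derivations of $F$ with
$\delta_T(t_\lambda)=c_\lambda\kappa_\lambda$ for $\lambda\in T$ and $\beta(\kappa_\lambda)=a_\lambda$ for all $\lambda$,
and that vanish on the other generators.

\begin{cor}\label{cor:elementary}
  Let $G$ be an elementary abelian $p$-group, with $p$ odd.
  Then $H(G,\star)$ is the quotient of $F$ by the ideal generated by
  \[ \delta_T(\kappa_J\,t_{T-J})\qquad\text{and}\qquad\beta\delta_T(\kappa_J\,t_{T-J})\ ,\]
  for all minimal dependent subsets $T$ of $G^\circ$ and all $J\subseteq T-\lambda_T$.
  Here $\kappa_J=\prod_{\lambda\in J}\kappa_\lambda$. None of these relations can be omitted.
\end{cor}
\begin{proof}
  Since $M(V)=\mF_p^V$, the relations (a) alone present $F$.
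  In Steps 1 and 2 above, it suffices to use linear relations $c$ that are supported on a minimal dependent subfamily $T$.
  For such $c$, the relations (b) for $V$ are sums of multiples of the relations (b) for $T$.
  If $T$ consists of two equal lines, these hold in $F$.
  Otherwise $T\subseteq G^\circ$. As $\bar c\wedge\omega$ only depends on $\omega$ modulo $\bar c$,
  we may take $\omega$ to be the product of the unit vectors indexed by a set $J\subseteq T-\lambda_T$.
  Then (b) is the displayed pair of relations.

  By Theorem \ref{thm:main} (i), the kernel of $F\to H(G,\star)$ vanishes in the degrees of the proper subsets of $T$.
  In degree $T$ it has dimension $3^{|T|}-\sum_{I\subsetneq T}2^{|I|}=2^{|T|}$.
  This is the number of listed relations in that degree, so all of them are needed.
\end{proof}

\section{Bredon homology with integer coefficients}

The tree of Construction \ref{con:tree} also governs integral homology.
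As in Remark \ref{rk:sylow}, the $p$-localization of the integral homology of a complex representation sphere
of a finite abelian group only depends on the Sylow $p$-subgroup. So we again consider $p$-groups.
We write $A[m]$ for an abelian group $A$ placed in degree $m$.

\begin{theorem}\label{thm:integral}
  Let $V$ be a finite sequence of complex lines of a finite abelian $p$-group $G$. Then
  \[ \tilde H_*^G(S^V;\underline\mZ)\ \iso\ \mZ[\dim V]\ \oplus
    \bigoplus_{(I,U,R)}\ \bigoplus_{j=0}^{|I|}\ (\mZ/d)^{\binom{|I|}{j}}\big[\dim R-2+|I|+j\big]\ .\]
  Here $(I,U,R)$ runs over the nodes that are not leaves, and $d$ is the order of the pivot character in $G^*/\td I$.
\end{theorem}
\begin{proof}
  Let $X(G,V)$ be the complex of $G$-invariant reduced integral cellular chains of $S^V$.
  A {\em Moore complex of order $q$} is a shift of $\mZ\xra{q}\mZ$; multiplication by $q$ on it is null-homotopic.
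  We call a map from such a complex to $X(G,V)$ {\em admissible} if it factors through
  $a_Ut_R:X(G,I)[\dim R]\to X(G,V)$, for some partition $V=I\sqcup U\sqcup R$
  in which $I$ is nonempty and all linear relations of $I$ are divisible by $q$.
  We prove by induction on $|V|$ that $t_V$ and suitable admissible maps form a quasi-isomorphism to $X(G,V)$
  from the sum of $\mZ[\dim V]$ and Moore complexes with the asserted homology.

  We may assume that $V$ is faithful and $G$ is nontrivial. Let $\lambda$ be the pivot of the root, of order $n$,
  and write $V=W\oplus\lambda$ and $G=K\times Z$ as in the proof of Theorem \ref{thm:tuples}.
  The two subtrees of the root are the trees of $(G,W)$ and $(K,W)$.
  Let $Y_\alpha\to X(G,W)$ and $Y_\beta\to X(K,W)$ be the admissible maps provided by induction.
  For $I\subseteq W$ there is a degreewise split exact sequence
  \[ 0\to X(G,I)\xra{\ a_\lambda\ }X(G,I+\lambda)\to Q(I)\to0\ ,\]
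  where $Q(I)$ is the mapping cone of $1-z$ on $X(K,I)[1]$.
  Up to sign, the connecting map $\partial$ is the transfer $X(K,I)\to X(G,I)$ on the first copy of $X(K,I)$,
  and zero on the second.

  Consider one of the maps $Y_\beta\to X(K,W)$, of order $q$, and its factorization through a map $f$ to $X(K,I)$.
  We suppress the shift by $\dim R$.
  The element $z$ acts on $I$ through a connected torus, so $1-z$ is null-homotopic on $X(K,I)$.
  Hence $f$ extends to a chain map $\tilde f:Y_\beta[1]\oplus Y_\beta[2]\to Q(I)$
  that preserves the two-step filtration and induces $f$ on both layers.

  We claim that every linear relation $\sum_{i\in I}c_i\lambda_i+c\lambda=0$ over $G$ is divisible by $q$.
  Restricting to $K$ shows that $q$ divides all $c_i$. Restricting to $Z$ then shows that $\gcd(q,n)$ divides $c$.
  And $q$ divides $n$, because $n$ times a unit vector is a linear relation of $I$. This proves the claim.
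  In particular, $q$ divides the order of $\lambda$ in $G^*/\td I$, which is the index of $K$ in $K\cdot\ker I$.
  Since $\ker I$ acts trivially on the chains of $S^I$, the map $\partial$ is $q$ times a chain map.
  So $\partial\tilde f$ is null-homotopic, and $\tilde f$ lifts to $X(G,I+\lambda)$.
  Multiplying the lift by $a_Ut_R$ gives admissible maps from $Y_\beta[1]$ and $Y_\beta[2]$ to $X(G,V)$.

  We combine these with multiplication by $t_W$ and by $a_\lambda$ into a map
  \[ X(G,\lambda)[\dim W]\ \oplus\ {\bigoplus}_\alpha Y_\alpha\ \oplus\ {\bigoplus}_\beta\big(Y_\beta[1]\oplus Y_\beta[2]\big)
    \ \to\ X(G,V)\ .\]
  We filter $X(G,V)$ and $X(G,\lambda)$ by the skeleta of $S^\lambda$,
  and we place $Y_\alpha$, $Y_\beta[1]$ and $Y_\beta[2]$ in filtrations 0, 1 and 2.
  On the three layers we obtain the given quasi-isomorphism for $(G,W)$ and two shifts of the one for $(K,W)$.
  So the map is a quasi-isomorphism.
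  The complex $X(G,\lambda)$ is the sum of $\mZ[2]$ and a Moore complex of order $n$ with homology in degree 0.
  The latter gives the term of the root, and its map is admissible.
  The $Y_\alpha$ give the terms of the left subtree.
  The two shifts of the $Y_\beta$ give the terms of the right subtree, where $|I|$ has grown by one.
\end{proof}

The proof also shows that the integral ring, graded by complex representations,
is generated by the classes $a_\lambda$ and $t_\lambda$ together with classes whose degree is an irredundant sequence.

\begin{thebibliography}{99}

\bibitem{AB} F.~Ardila, A.~Boocher,
  {\em The closure of a linear space in a product of lines.}
  J. Algebraic Combin. 43 (2016), 199--235.

\bibitem{BG} P.~Balmer, M.~Gallauer,
  {\em The geometry of permutation modules.} arXiv:2307.04398.

\bibitem{BD} S.~Basu, P.~Dey,
  {\em Equivariant cohomology for cyclic groups.} arXiv:2403.00362.

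\bibitem{Berget} A.~Berget,
  {\em Products of linear forms and Tutte polynomials.} arXiv:0906.4774.

\bibitem{DH} D.~Dugger, C.~Hazel,
  {\em The Bredon equivariant cohomology of a point for cyclic groups.} arXiv:2602.18680.

\bibitem{GK} S.~Ghosh, A.~Kumar,
  {\em $RO(C_p\times C_p)$-graded cohomology of universal spaces and the coefficient ring.} arXiv:2603.10626.

\bibitem{GM} J.\,O.~G{\'o}mez, S.\,K.~Miller,
  {\em Integral permutation twisted cohomology: one auspicious twist is all you need.} arXiv:2610.40602.

\bibitem{GKM} M.~Goresky, R.~Kottwitz, R.~MacPherson,
  {\em Equivariant cohomology, Koszul duality, and the localization theorem.}
  Invent. Math. 131 (1998), 25--83.

\bibitem{HS} M.~Hausmann, S.~Schwede,
  {\em Representation-graded Bredon homology of elementary abelian 2-groups.} arXiv:2403.05355.

\bibitem{HK2} J.~Holler, I.~Kriz,
  {\em On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\mZ/2$.} arXiv:1506.00997.

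\bibitem{HKp} J.~Holler, I.~Kriz,
  {\em On the coefficients of $(\mZ/p)^n$-equivariant ordinary cohomology with coefficients in $\mZ/p$.} arXiv:2002.05284.

\bibitem{HuSw} M.\,J.~Hughes, E.~Swartz,
  {\em Quotients of spheres by linear actions of tori.} arXiv:1205.6387.

\bibitem{SY} I.~Sikora, G.~Yan,
  {\em On the structure of the $RO(G)$-graded homotopy of $H\underline M$ for cyclic $p$-groups.} arXiv:2309.17242.

\end{thebibliography}

\end{document}
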